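# Wave transport through correlated finite-width potential steps: band gap and anomalous localization at resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain of weak potential steps of common width $l_c$ and independent heights has a narrow resistance peak at $kl_c\approx\pi$. We solve the weak-disorder problem at every resonance $kl_c\approx m\pi$ for correlated heights with any Hurst exponent $0<H<1$. Independent heights turn out to be a critical case between two other regimes. For $H<1/2$ the peak becomes the stop band of a Bragg mirror, with non-random transmission and a semicircular inverse localization length. For $H>1/2$ the line shape is a stable density, the localization length scales with the disorder strength $\eta$ as $\eta^{1/H-4}$, and Melnikov's distribution holds even at the centre of the resonance.

## 1. Introduction

Correlations can change the transport properties of a one-dimensional random medium qualitatively [1,2]. At weak disorder they are usually described by the Born formula, which relates the inverse localization length to the power spectrum of the potential at $2k$ [2]. For steps of equal width $l_c$ that formula vanishes when $\delta=kl_c$ is a multiple of $\pi$, so it does not describe these points.

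Díaz, Mello, Yépez and Tomsovic [3] discovered that, for independent heights, the average Landauer resistance $\langle R/T\rangle$ has a sharp peak at $\delta\approx\pi$. They later solved its recursion exactly and likened the peak to an incipient band gap [4]. Near the peak, both papers obtain the transmission only when $R/T\ll1$. Herrera-González, Izrailev and Makarov [5] derived the phase diffusion at the resonances, their shift, and a Lorentzian line for the inverse localization length, also for independent heights.

Related anomalies have been analysed for independent matrices [6,7] and for Anderson chains with decaying correlations [8]. In all these works the phase is an ordinary diffusion. Fractional phase noise is known from pulse propagation in long-range correlated media [9]. To our knowledge, its effect on the resonance of Ref. [3] has not been determined.

We consider $n$ steps at energy $E=\hbar^2k^2/2m_0$, with:

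i) a common width $l_c$;

ii) heights $V_r=\eta EY_r$, where $\eta\ll1$ and

$$Y_r=\sum_{j\ge0}a_j\xi_{r-j},\qquad \sum_ja_j^2=1. \tag{1}$$

The $\xi_j$ are independent and identically distributed, with mean 0, variance 1 and $\langle e^{x\xi}\rangle\le e^{Cx^2}$. Bounded and Gaussian variables qualify. For some $A>0$ and $0<H<1$ we assume

$$A_j\equiv a_0+\dots+a_j\sim A\,j^{H-1/2},\qquad |a_j|\le C(1+j)^{H-3/2}. \tag{2}$$

Then $S_n=Y_1+\dots+Y_n$ satisfies $\langle S_n^2\rangle\sim Dn^{2H}$, with $D$ given below Eq. (15).

The model of Refs. [3–5] is $a_0=1$, for which $H=1/2$. The heights are hyperuniform [10] for $H<1/2$ and have long memory for $H>1/2$. The normalized Taylor coefficients of $(1-x)^{1/2-H}$ give an example for each $H$.

### 1.1 Results and discussion

Fix an integer $m\ge1$ and define

$$\omega=\frac{m\pi\eta}{2},\quad \mu=\frac{m\pi\eta^2}{4},\quad \Delta=\delta-m\pi-\frac\mu2,\quad n_c=(D\omega^2)^{-1/(2H)},\quad g=\mu n_c. \tag{3}$$

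Write $\lambda=R/T$, so that $T=1/(1+\lambda)$. The inverse localization length, in units of $1/l_c$, is

$$\gamma=-\lim_{n\to\infty}\frac{\langle\ln T\rangle}{2n},$$

with the limit taken at fixed $\eta$. It exists by subadditivity. The Pauli matrices are denoted by $\sigma_j$.

**Theorem.** *Let $\eta\to0$, with $\varepsilon\in\mathbb R$ and $t,s>0$ fixed.*

**Regime I** *($H<1/2$, $\Delta=\varepsilon\mu$). For $n=\lfloor t/\mu\rfloor$,*

$$\lambda\to\frac{\sinh^2\big(t\sqrt{1-\varepsilon^2}\big)}{1-\varepsilon^2} \tag{4}$$

*in every $L^p$, $p<\infty$. The right side is continued analytically to $|\varepsilon|\ge1$. Moreover,*

$$\gamma/\mu\to\sqrt{\max(1-\varepsilon^2,0)}. \tag{5}$$

**Regime II** *($H=1/2$, $\Delta=\varepsilon\mu$). Here $g=1/(m\pi A^2)$. For $n=\lfloor t/\mu\rfloor$, $\lambda$ converges in law and with all moments to $|(\mathsf M_t)_{12}|^2$, where*

$$d\mathsf M=\big[(i\varepsilon\sigma_3-\sigma_2)\,dt-ig^{-1/2}\sigma_3\circ dB\big]\mathsf M,\qquad \mathsf M_0=1, \tag{6}$$

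*and $B$ is a Brownian motion. In terms of modified Bessel functions,*

$$\gamma/\mu\to\mathrm{Re}\,\frac{I_{1-ig\varepsilon}(g)}{I_{-ig\varepsilon}(g)}. \tag{7}$$

**Regime III** *($H>1/2$, $\Delta=\varepsilon/n_c$). For $n=\lfloor tn_c\rfloor$,*

$$\frac{\langle\lambda\rangle}{g^2}\to2\int_0^t(t-u)\cos(2\varepsilon u)\,e^{-2u^{2H}}du. \tag{8}$$

*Define a mean free path $\ell$ by*

$$\tau\equiv\frac{l_c}{\ell}=\mu^2n_c\,\Lambda_H(\varepsilon),\qquad \Lambda_H(\varepsilon)=\int_{-\infty}^\infty\cos(2\varepsilon u)\,e^{-2|u|^{2H}}du>0. \tag{9}$$

*Then*

$$\sup_{n\ge1}\frac{|\langle\ln T\rangle+n\tau|}{1+n\tau}\to0,\qquad\text{and hence}\qquad \frac{2\gamma}{\tau}\to1. \tag{10}$$

*For $n=\lfloor s/\tau\rfloor$, the law of $\lambda$ converges to the solution of Melnikov's equation [11] started at $\lambda=0$:*

$$\partial_sw=\mathcal Lw,\qquad \mathcal L=\partial_\lambda\,\lambda(1+\lambda)\,\partial_\lambda. \tag{11}$$

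*In particular, $\langle T\rangle\to2\pi e^{-s/4}\int_0^\infty e^{-sx^2}\,\dfrac{x\tanh\pi x}{\cosh\pi x}\,dx$.*

| Heights | Peak of $\gamma$ | Width in $\delta$ | Line shape |
|---|---|---|---|
| $H<1/2$ | $\eta^2$ | $\eta^2$ | semicircle |
| $H=1/2$ | $\eta^2$ | $\eta^2$ | Bessel quotient |
| $H>1/2$ | $\eta^{4-1/H}$ | $\eta^{1/H}$ | symmetric stable density of index $2H$ |

Regimes I and III are the new results. Regime II is included to complete the classification. Its phase diffusion is that of Ref. [5] when $A=1$, and Eq. (7) belongs to the family solved in Ref. [7]. To first order in $g$ at fixed $g\varepsilon$, Eq. (7) is the Lorentzian of Ref. [5].

The three regimes arise from one competition. At resonance, a step reflects with an amplitude of size $\mu Y_r^2$, whose sign is the same for barriers and wells. The chain therefore acts as a Bragg grating that needs $1/\mu$ steps to reflect the wave. The steps also add a random phase $\omega S_n$, which destroys coherence after $n_c$ steps. The ratio of these lengths is $g\propto\eta^{2-1/H}$, which tends to infinity, a constant or zero in regimes I, II and III respectively.

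The gap of Ref. [4] thus remains incipient because independent heights are exactly marginal. In regime I it develops fully, and Eqs. (4) and (5) depend on neither $H$ nor the filter. At equal variance and $m=1$, the peak of $\gamma$ exceeds that for independent heights by a factor $I_0(1/\pi)/I_1(1/\pi)\approx6.4$.

## 2. The theoretical model

Put $v_r=\eta Y_r$ and $q_r=\delta\sqrt{1-v_r}$. With plane waves referred to the edges of step $r$, its transfer matrix is

$$M_r=\begin{pmatrix}\alpha_r&\beta_r\\ \beta_r^*&\alpha_r^*\end{pmatrix},\quad \alpha_r=\cos q_r+i\delta\Big(1-\frac{v_r}2\Big)\frac{\sin q_r}{q_r},\quad \beta_r=-\frac{i\delta v_r}{2}\frac{\sin q_r}{q_r}. \tag{12}$$

These expressions are entire in $v_r$ and also cover steps higher than $E$. If $(\alpha,\beta)$ is the first row of $M^{(n)}=M_n\cdots M_1$, then $\lambda=|\beta|^2$ and $T=|\alpha|^{-2}$.

We write $\mathcal F_n$ for the $\sigma$-field of the $\xi_j$ with $j\le n$, and $\|\cdot\|_p$ for the $L^p$ norm. A block-length parameter $K$ will be held fixed as $\eta\to0$. Constants $C,c>0$ depend on neither $\eta$ nor $K$, while $O(\cdot)$ and $o(\cdot)$ may depend on $K$. Applied to random quantities, these two symbols refer to every $L^p$ unless stated otherwise.

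Separate the phase that is linear in the height by writing

$$(-1)^mM_r=e^{i(\Delta-\omega Y_r)\sigma_3}G_r.$$

At $v_r=0$ one has $G_r=e^{i\mu\sigma_3/2}$ for all $\delta$. At $\delta=m\pi$, Eq. (12) gives

$$(-1)^m\alpha_r=e^{-im\pi(v_r/2+v_r^2/8)}+O(v_r^3),\qquad (-1)^m\beta_r=\tfrac i4m\pi v_r^2+O(v_r^3).$$

Derivatives of Eq. (12) are bounded by $Ce^{C|v_r|}$, which has bounded moments. Taylor's theorem therefore yields

$$G_r=1-\mu\sigma_2+\mu(Y_r^2-1)P+O(\eta^3+\eta|\Delta|),\qquad P=-\sigma_2-\tfrac i2\sigma_3. \tag{13}$$

In all three regimes $\Delta=o(\eta)$, so the remainder is $o(\mu)$. Three preliminary facts will be used.

**Size of the products.** For $|v_r|\le1$ we have $|\beta_r|\le C(|v_r||\delta-m\pi|+v_r^2)$. For $|v_r|>1$ we have $\ln\|M_r\|\le Cv_r^2$. Thus $\ln\|G_r\|\le C\mu(1+Y_r^2)$ in all cases. For $N\le K/\mu$ it follows that

$$\prod_{r\le N}\|G_r\|\le\exp\Big[C\mu\sum_{r\le N}(1+Y_r^2)\Big]=O(1). \tag{14}$$

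To justify the last equality, let $\Sigma$ be the covariance matrix of $Y_1,\dots,Y_N$. Its trace is $N$, and its norm is $o(N)$ because the covariances tend to zero. Linearizing the squares with a Gaussian integral gives, for fixed $p$ and small $\eta$,

$$\big\langle e^{p\mu\sum Y_r^2}\big\rangle\le\det(1-Cp\mu\Sigma)^{-1/2}\le e^{CpK}.$$

**Partial sums.** Split $S_n$ into a part independent of $\mathcal F_0$ and a part determined by it:

$$S_n'=\sum_{j=1}^nA_{n-j}\xi_j,\qquad S_n''=\sum_{j\ge0}(A_{n+j}-A_j)\xi_{-j}.$$

By Eq. (2), the rescaled coefficients converge in $L^2$ and each one is individually negligible. By Lindeberg's theorem, $(S'_{\lfloor Nt\rfloor},S''_{\lfloor Nt\rfloor})/(\sqrt D N^H)$ converges, in finite-dimensional distributions and in covariance, to

$$B_t'=\frac A{\sqrt D}\int_0^t(t-x)^{H-\frac12}dW_x,\qquad B_t''=\frac A{\sqrt D}\int_{-\infty}^0\big[(t-x)^{H-\frac12}-(-x)^{H-\frac12}\big]dW_x. \tag{15}$$

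Here $W$ is a Brownian motion and $D=A^2\,\Gamma(H+\tfrac12)^2/[\Gamma(2H+1)\sin\pi H]$. The sum $B=B'+B''$ is a standard fractional Brownian motion; this is the classical limit of Ref. [12]. Also $\|S_n\|_p\le C_pn^H$.

**Averaging.** Let $\chi_r=O(1)$ be random variables with $\|\chi_r-\chi_j\|_2=O\big((|r-j|/N)^H\big)$. Then, as $N\to\infty$,

$$\max_{n\le N}\Big|\frac1N\sum_{r\le n}(Y_r^2-1)\chi_r\Big|=o(1). \tag{16}$$

To prove this, freeze $\chi$ on cells of length $hN$, at a cost $O(h^H)$ in $L^1$. The complete cells contribute $o(1)$ by the mean ergodic theorem. The incomplete cell is bounded by the largest of $O(1/h)$ quantities of $L^2$ norm $O(h)$, and so contributes $O(h^{1/2})$. Letting $h\to0$ proves convergence in $L^1$. Bounded higher moments extend it to $L^p$.

### 2.1 Landauer resistance of the correlated chain

**Regimes I and II.** Set $N=\lfloor K/\mu\rfloor$, $s_r=\omega S_{r-1}$ and $Q=i\varepsilon\sigma_3-\sigma_2$. Then

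$$M^{(N)}=\pm e^{-i\omega S_N\sigma_3}\,C_N,\qquad C_N=(1+\mathcal E_N)\cdots(1+\mathcal E_1),$$

where $1+\mathcal E_r=e^{i\Delta\sigma_3}e^{is_r\sigma_3}G_re^{-is_r\sigma_3}$. Let $C_N^0$ be the same product formed with $\mathcal E_r^0=\mu e^{is_r\sigma_3}Qe^{-is_r\sigma_3}$. By Eq. (13),

$$\mathcal E_r-\mathcal E_r^0=\mu(Y_r^2-1)\,e^{is_r\sigma_3}Pe^{-is_r\sigma_3}+O(\mu\eta). \tag{17}$$

Write $C_N-C_N^0$ as a telescoping sum and sum by parts. The partial products are $O(1)$ by Eq. (14), and $\sum_r(\|\mathcal E_r\|+\|\mathcal E^0_r\|)=O(1)$. Hence

$$\|C_N-C_N^0\|\le O(1)\,\max_{n\le N}\Big\|\sum_{r\le n}(\mathcal E_r-\mathcal E_r^0)\Big\|. \tag{18}$$

The right side is $o(1)$ by Eq. (16).

In regime I, $s_r=O(\kappa)$ with

$$\kappa=\omega\mu^{-H}\propto\eta^{1-2H}\to0.$$

Thus $\pm M^{(N)}\to e^{KQ}$. Since $Q^2=1-\varepsilon^2$ and $Q_{12}=i$, taking $K=t$ proves Eq. (4).

In regime II, $s_r$ converges to $g^{-1/2}B_{r\mu}$. The product $C_N^0$ is Lipschitz in the path $(s_r)$ for the norm $\mu\sum|s_r|$. Freezing the path on cells therefore reduces its convergence to that of the finite-dimensional distributions. The limit of $\pm M^{(N)}$ is the solution of Eq. (6), and Eq. (14) gives convergence of moments. Since $B''=0$ for $H=1/2$, the matrix $M^{(N)}$ is also asymptotically independent of $\mathcal F_0$.

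**Regime III.** Now $g\to0$, and we take blocks of length $N=\lfloor Kn_c\rfloor$. With $\Phi_n=n\Delta-\omega S_n$, write

$$M^{(n)}=\pm e^{i\Phi_n\sigma_3}\,\tilde G_n\cdots\tilde G_1,\qquad \tilde G_r=e^{-i\Phi_{r-1}\sigma_3}G_re^{i\Phi_{r-1}\sigma_3}.$$

Let $b_r$ be the cubic Taylor polynomial of $(G_r)_{12}$ in $v_r$. It is a polynomial in $Y_r$ with coefficients bounded by $C\mu$. It satisfies $b_r=i\mu Y_r^2+o(\mu)$ and $(G_r)_{12}=b_r+O(\mu^2)$. Let $\Pi_j$ be the product of the $\tilde G_r$ over the $j$-th block, and put

$$Z_j=\sum_{(j-1)N<r\le jN}b_r\,e^{-2i\Phi_{r-1}}.$$

Expand $\Pi_j$ in the matrices $\tilde G_r-1$, whose norms add up to $O(g)$:

- The remainder after second order is $O(g^3)$, by Eq. (14).
- The partial sums of the diagonal entries are uniformly $o(g)$, by Eqs. (13) and (16).
- Each second-order off-diagonal term contains one diagonal and one off-diagonal entry. Summing first over the diagonal one shows that these terms total $o(g^2)$.

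Since also $N\mu^2=o(g^2)$, we obtain

$$(\Pi_j)_{11}=1+o(g),\qquad(\Pi_j)_{12}=Z_j+o(g^2). \tag{19}$$

The estimates are uniform in $j$, since each block is a shifted copy of the first, conjugated by a rotation known at its start. Equation (16) also gives

$$\frac{Z_1}{g}=\frac{i}{n_c}\sum_{r\le N}e^{-2i\Phi_{r-1}}+o(1). \tag{20}$$

This converges in law, with all moments, to $i\int_0^Ke^{2i(B_u-\varepsilon u)}du$. Its mean square modulus at $K=t$ is Eq. (8).

### 2.2 Transmission coefficient for long-memory heights

A mean free path in regime III contains of order $g^{-2}$ blocks. These blocks are dependent, and the correlations of the heights are not summable. We show that the phase noise generated inside each block is enough to control this dependence.

**Conditional means.** Let $J=\lceil1/g\rceil$. For small $\eta$ and $1\le r\le JN$, we claim that

$$\big\|\langle b_re^{-2i\Phi_{r-1}}|\mathcal F_0\rangle\big\|_2\le C\mu\,e^{-c(r/n_c)^{2H}}. \tag{21}$$

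Write $Y_r=Y_r'+Y_r''$ with $Y_r'=\sum_{j=1}^ra_{r-j}\xi_j$. With $\varphi(x)=\langle e^{ix\xi}\rangle$ and $A_{-1}=0$,

$$\big\langle e^{2i\omega S'_{r-1}+i\zeta Y_r'}\big\rangle=\prod_{j=1}^r\varphi\big(2\omega A_{r-1-j}+\zeta a_{r-j}\big).$$

For small complex $x$ one has $|\varphi(x)|\le\exp[-(\mathrm{Re}\,x)^2/4+(\mathrm{Im}\,x)^2]$. This applies to all factors when $\zeta$ lies in a small fixed disc, because

$$\max_{j\le JN}\omega|A_j|=O(\eta^{2-2H})\to0.$$

Using $\sum a_j^2=1$, the product is bounded by

$$C\exp\Big(-c\,\omega^2\sum_{j<r-1}A_j^2\Big)\le Ce^{-c(r/n_c)^{2H}}.$$

Cauchy's estimate in $\zeta$ gives the same bound for $\langle(Y_r')^le^{2i\omega S'_{r-1}}\rangle$, $l\le3$. Expanding $b_r$ in $Y_r'$ and the $\mathcal F_0$-measurable variable $Y_r''$ proves Eq. (21).

Write $\langle\cdot\rangle_j$ for the average conditional on $\mathcal F_{jN}$. Following the corrector method of Ref. [13], define

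$$h_j=\sum_{l=1}^J\langle Z_{j+l}\rangle_j.$$

By Eq. (21) and stationarity,

$$\|h_j\|_2\le Cg,\qquad \langle Z_j+h_j\rangle_{j-1}-h_{j-1}=\langle Z_{j+J}\rangle_{j-1}=o(g^2)\ \text{ in }L^2. \tag{22}$$

**Conditional second moments.** For $K\ge1$ we claim that

$$\big\|\langle|Z_j|^2\rangle_{j-1}-N\tau\big\|_1+\big\|\langle Z_j^2\rangle_{j-1}\big\|_1\le\big[CK^H+o(1)\big]g^2. \tag{23}$$

It suffices to take $j=1$. By Eqs. (15) and (20), $\langle|Z_1|^2\rangle_0/g^2$ converges in law, with bounded moments, to the integral over $[0,K]^2$ of

$$\exp\big[-2i\varepsilon(t-u)+2i(B_t''-B_u'')-2\,\mathrm{Var}(B_t'-B_u')\big].$$

For $t>u$, Eq. (15) gives

$$\mathrm{Var}(B_t'-B_u')\ge c(t-u)^{2H},\qquad \mathrm{Var}(B_t''-B_u'')\le C(t-u)^2u^{2H-2}.$$

The two variances add up to $(t-u)^{2H}$. The integrand therefore differs in $L^1$ from $e^{-2i\varepsilon(t-u)-2(t-u)^{2H}}$ by at most

$$C\,(t-u)\,u^{H-1}e^{-c(t-u)^{2H}}.$$

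This error integrates to at most $CK^H$. The main term integrates to $K\Lambda_H(\varepsilon)$, up to a constant independent of $K$, and $N\tau/g^2\to K\Lambda_H(\varepsilon)$.

For $Z_1^2$, the corresponding integrand has modulus $e^{-2\mathrm{Var}(B_t'+B_u')}$. The kernel of $B'$ is positive, so this is at most $e^{-c\max(t,u)^{2H}}$, whose integral is bounded. This proves Eq. (23).

**Evolution of an observable.** Let $f(\lambda)$ satisfy $(1+\lambda)^l|f^{(l)}|\le C$ for $l=1,2,3$. By Eq. (19), the polar form of a block is

$$\Pi_j=e^{i\psi_j\sigma_3}\exp\begin{pmatrix}0&z_j\\z_j^*&0\end{pmatrix},\qquad\psi_j=o(g),\quad z_j=Z_j+o(g^2).$$

Left multiplication by such a matrix changes $\lambda$, to second order in $z$, by $2\,\mathrm{Re}(z\alpha^*\beta^*)+|z|^2(1+2\lambda)$. It therefore changes $f$ by

$$2\,\mathrm{Re}(zF_1)+|z|^2\mathcal Lf+\mathrm{Re}(z^2F_2)+O(|z|^3),\qquad F_l=(\alpha^*\beta^*)^lf^{(l)}(\lambda). \tag{24}$$

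The remainder is uniform in the matrix being multiplied. Indeed, along the exponential path the $l$-th derivatives of $\lambda$ and $\alpha\beta$ are bounded by $C|z|^l(1+\lambda)$. For the same reason $F_1$ changes by at most $C(|\psi|+|z|)$. The functions $F_1$, $F_2$ and $\mathcal Lf$ are bounded.

Let $[j]$ denote evaluation after $j$ blocks, and define

$$\Psi_j=f[j]+2\,\mathrm{Re}\big(h_jF_1[j]\big).$$

Equation (24) gives

$$\begin{aligned}\langle\Psi_j-\Psi_{j-1}\rangle={}&2\,\mathrm{Re}\big\langle(Z_j+h_j-h_{j-1})F_1[j-1]\big\rangle\\&+\big\langle|Z_j|^2\,\mathcal Lf[j-1]\big\rangle+\mathrm{Re}\big\langle Z_j^2F_2[j-1]\big\rangle\\&+2\,\mathrm{Re}\big\langle h_j\,(F_1[j]-F_1[j-1])\big\rangle+o(g^2).\end{aligned}$$

The first line is $o(g^2)$ by Eq. (22). The second is evaluated with Eq. (23). The third is at most $[C\sqrt K+o(1)]g^2$, since $\|h_j\|_2\le Cg$ and $\|Z_j\|_2\le C\sqrt K\,g$. Therefore, uniformly in $j$,

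$$\Big|\langle\Psi_j-\Psi_{j-1}\rangle-N\tau\big\langle\mathcal Lf[j-1]\big\rangle\Big|\le N\tau\,\big[CK^{H-1}+o(1)\big]. \tag{25}$$

First take $f=\ln(1+\lambda)=-\ln T$, for which $\mathcal Lf=1$, and sum over blocks. The end correctors and a final incomplete block contribute $O(g)$. Letting $\eta\to0$ and then $K\to\infty$ proves Eq. (10).

Next let $u(s,\lambda)$ be the bounded solution of $\partial_su=\mathcal Lu$ with $u(0,\lambda)=(1+\lambda)^{-p}$, for an integer $p\ge1$. Its derivatives $u_l=\partial_\lambda^lu$ obey

$$\partial_su_l=\lambda(1+\lambda)u_l''+(l+1)(1+2\lambda)u_l'+l(l+1)u_l.$$

Comparison with the supersolution $Ce^{Cs}(1+\lambda)^{-l}$ bounds $(1+\lambda)^l|u_l|$ for $l\le4$ and bounded $s$.

Apply Eq. (25) in block $j$ to $f=u(s-jN\tau,\cdot)$. The change of $f$ between blocks cancels the term $N\tau\mathcal Lf$, with an additional error $O(gN\tau)$. Summing over the $\lfloor s/(N\tau)\rfloor$ blocks and taking the same two limits gives $\langle T^p\rangle\to u(s,0)$.

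Since $\mathcal L$ is formally self-adjoint, $u(s,0)$ is the $p$-th moment of $T$ under Eq. (11). Moments determine a law on $[0,1]$, so the proof for regime III is complete.

### 2.3 Localization length in regimes I and II

Equations (5) and (7) require exchanging the limits $n\to\infty$ and $\eta\to0$.

The transfer matrices preserve the real plane of vectors $(\zeta,\zeta^*)$. Choose any norm $|\cdot|$ on this plane, possibly depending on $\eta$. Then

$$\inf_e\big\langle\ln|M^{(N)}e|\big\rangle\le N\gamma\le\sup_e\big\langle\ln|M^{(N)}e|\big\rangle, \tag{26}$$

where $e$ ranges over the $\mathcal F_0$-measurable unit vectors. To see this, iterate over successive blocks from a fixed vector, using stationarity. Then average over its direction $\theta$. By Jensen's formula, the mean of $\ln|\alpha e^{i\theta}+\beta e^{-i\theta}|$ is $\ln|\alpha|=-\frac12\ln T$. The choice of norm contributes only a term bounded in $n$.

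We again take $N=\lfloor K/\mu\rfloor$.

**Regime II.** With $\zeta=e^{\rho+i(\theta+\pi/4)}$, Eq. (6) reads

$$d\rho=\cos2\theta\,dt,\qquad d\theta=(\varepsilon-\sin2\theta)\,dt-g^{-1/2}dB.$$

The stationary averages $c_l=\langle e^{2il\theta}\rangle$ satisfy

$$c_{l-1}-c_{l+1}=\frac2g\,(l-ig\varepsilon)\,c_l,\qquad l\ge1.$$

The bounded solution with $c_0=1$ is $c_l=I_{l-ig\varepsilon}(g)/I_{-ig\varepsilon}(g)$.

A nondegenerate diffusion on the circle relaxes exponentially. Hence $|\langle\rho_K-\rho_0\rangle-K\,\mathrm{Re}\,c_1|\le C$ for every initial angle. By the convergence and asymptotic independence proved in Section 2.1, both bounds in Eq. (26) lie within $C+o(1)$ of $K\,\mathrm{Re}\,c_1$. Letting $K\to\infty$ proves Eq. (7).

**Regime I.** Equation (26) gives $\limsup\gamma/\mu\le K^{-1}\ln\|e^{KQ}\|$. As $K\to\infty$ this is the upper bound in Eq. (5). Since $\gamma\ge0$, the case $|\varepsilon|\ge1$ is settled.

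Suppose that $\nu=\sqrt{1-\varepsilon^2}>0$. We must exclude the possibility that the wave remains near the contracting direction of $Q$. For this we need the first-order term in the noise $\kappa$.

In Eq. (17), write $e^{is_r\sigma_3}Pe^{-is_r\sigma_3}=P+\kappa\chi_r$. The second term contributes $o(\kappa)$ to Eq. (18), by Eq. (16). For the first term, use

$$\mathrm{Cov}(Y_0^2,Y_j^2)=2\Big(\sum_la_la_{l+j}\Big)^2+\big(\langle\xi^4\rangle-3\big)\sum_la_l^2a_{l+j}^2.$$

This is absolutely summable, because $\sum|a_l|<\infty$ for $H<1/2$. Dyadic decomposition (the Rademacher–Menshov argument) then gives

$$\Big\|\max_{n\le N}\Big|\mu\sum_{r\le n}(Y_r^2-1)\Big|\Big\|_2\le C\mu\sqrt N\ln N=O(\eta|\ln\eta|)=o(\kappa).$$

Thus $C_N-C_N^0=o(\kappa)$ in $L^1$.

Now use $\mathcal E_r^0=\mu\big(Q-s_r[Q,i\sigma_3]\big)+O(\mu\kappa^2)$. For $X=\pm e^{-KQ}M^{(N)}$ we obtain, in $L^1$,

$$X=1-\omega S_N\,e^{-KQ}i\sigma_3e^{KQ}-\mu\sum_{r\le N}s_r\,e^{-r\mu Q}[Q,i\sigma_3]e^{r\mu Q}+o(\kappa).$$

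Let $e_\pm$ be eigenvectors of $Q$ in the real plane, with eigenvalues $\pm\nu$. The rotation generator $i\sigma_3$ has no eigenvector in that plane, so its $(+,-)$ entry is nonzero. Normalize $e_\pm$ to make this entry $-1$. Then $X-1=O(\kappa)$ and $X_{+-}=\kappa\,\Xi+o(\kappa)$ in $L^1$, where

$$\Xi=\mu^H\Big[S_Ne^{-2\nu K}+2\nu\mu\sum_{r\le N}S_{r-1}e^{-2\nu r\mu}\Big].$$

Split $\Xi=\Xi'+\Xi''$ as we split $S$. The bound $\|S_n\|_2\le Cn^H$ shows that both parts have variance at most $C$. The part $\Xi'$ is independent of $\mathcal F_0$ and converges to a centred Gaussian. All its limiting kernels are positive, so for $K\ge1$ the limiting variance is at least

$$A^2\int_0^1\Big[2\nu\int_x^1(t-x)^{H-1/2}e^{-2\nu t}dt\Big]^2dx>0,$$

independently of $K$.

We now choose a norm that magnifies this noise:

$$|\kappa x\,e_++y\,e_-|=\max(|x|,|y|).$$

In the coordinates $(x,y)$,

$$X=\begin{pmatrix}1&\Xi\\0&1\end{pmatrix}+o(1)\quad\text{in }L^1.$$

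Since $\det X=1$, both $X$ and $X^{-1}$ are bounded in $L^1$, and the logarithms of their norms are uniformly integrable. Hence, uniformly over $\mathcal F_0$-measurable unit vectors $e=(x,y)$,

$$\big\langle\ln|M^{(N)}e|\big\rangle=\nu K+\big\langle\ln\max\big(|x+\Xi y|,\,e^{-2\nu K}|y|\big)\big\rangle+o(1).$$

The function being averaged is continuous and grows only logarithmically in $\Xi$. We may therefore replace $\Xi'$ by its independent Gaussian limit $\mathcal N$.

For a centred Gaussian whose variance is bounded above and away from zero,

$$\langle\ln|x'+\mathcal Ny|\rangle\ge\ln\max(|x'|,|y|)-C.$$

By scaling, this follows because $\langle\ln|w+\mathcal N|\rangle-\ln\max(|w|,1)$ is continuous in $w$ and tends to zero at infinity. Apply it conditionally on $\mathcal F_0$ with $x'=x+\Xi''y$. Since $\max(|x'|,|y|)\ge1/(1+|\Xi''|)$, we find

$$\liminf_{\eta\to0}\ \inf_e\big\langle\ln|M^{(N)}e|\big\rangle\ge\nu K-C.$$

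Equation (26) gives $\liminf\gamma/\mu\ge\nu-C/K$. Letting $K\to\infty$ proves Eq. (5) and completes the proof of the theorem. ∎

We add three remarks on the scope of the results.

a) Equation (4) does not need the linear structure (1). It holds for any bounded stationary ergodic sequence with mean 0, variance 1 and $\langle S_n^2\rangle=o(n)$. In that case $\mu\sum_{r\le N}\langle|s_r|\rangle\to0$, and Eq. (18) together with the ergodic theorem suffices.

b) For $H>1/2$ the heights are unbounded, so rare steps exceed $E$. The proof includes them. On the scale $n\sim1/\tau$ it determines the law of $\lambda$ and $\langle\ln T\rangle$. It makes no claim about $\langle\lambda\rangle$ on that scale, which may be sensitive to rare samples.

c) The statements are limits as $\eta\to0$ at fixed $H$ and $m$. No rate of convergence is claimed. Since $g\propto\eta^{2-1/H}$, the regimes separate slowly when $H$ is close to $1/2$.

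## 3. Conclusions

The resonance of Ref. [3] is the critical member of a family governed by the growth of the summed heights. For $H<1/2$, the disorder builds a Bragg mirror whose transmission has no sample-to-sample fluctuations in the weak-disorder limit. For $H>1/2$, the resonance becomes a lower and wider stable line, its localization exponent $4-1/H$ varies continuously between 2 and 3, and the transmission follows Melnikov's distribution. In each regime we have obtained both the limiting law of the transmission and the localization length, with explicit constants. A microwave or layered optical structure could test all three regimes by changing only the filter that generates the heights.
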